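\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\reg}{{\operatorname{reg}}}

\begin{document}
\title{Singular homotopy fibre bundles on projective fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the smoothness conjecture of Fern\'andez de Bobadilla and Koll\'ar fails for projective fourfolds, by constructing a morphism from a smooth projective fourfold to a curve of higher genus which is a homotopy fibre bundle and has singular fibres.
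\end{abstract}

\section{Introduction}

A proper morphism $g:Y\to B$ of complex spaces is a \textit{homotopy fibre bundle} if $B$ can be covered by open sets $U$ such that the inclusion $g^{-1}(b)\hookrightarrow g^{-1}(U)$ is a homotopy equivalence for every $b\in U$. If one only asks for isomorphisms on integral homology, one obtains the weaker notion of a \textit{homology fibre bundle}. By Ehresmann's theorem, every smooth proper morphism of complex manifolds has both properties.

In \cite[Conjecture 3]{FdBK}, Fern\'andez de Bobadilla and Koll\'ar predicted a converse: if $Y$ is a manifold, then a homotopy fibre bundle over a smooth curve should be a smooth morphism. For isolated critical points this follows from the work of Milnor \cite{Milnor}, and the local analogue holds for arbitrary critical loci by a theorem of A'Campo \cite{ACampo}. The case in which $Y$ and $B$ are both projective is of particular interest, because of its relation with the topology of covering spaces of projective varieties, studied by Koll\'ar--Pardon \cite{KP} and Liu--Maxim--Wang \cite{LMW}.

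Recently, in \cite{CKSW}, Corr\^ea--Koll\'ar--Schreieder--Wang disproved the conjecture by means of smooth projective varieties of dimension at least five mapping to $\PP^1$. From the results of Hao--Schreieder \cite{HS} they deduced that examples of their kind do not exist in dimension at most three, and they left dimension four open. Their construction has two steps. First they multiply a family with isolated critical points by an elliptic curve and divide by a free action of a cyclic group. This produces homology fibre bundles already in dimensions three and four, but these are not homotopy fibre bundles, since the vanishing cycles reappear on an \'etale cover. Then they remove the fundamental group by using the family as the centre of a blow-up, which raises the dimension by at least two.

In this paper we kill the relevant part of the fundamental group without changing the dimension, and we obtain a projective counterexample of dimension four.

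\vspace{2mm}
\noindent{\bf Main Theorem }(Theorem \ref{main}). {\it There exist a smooth projective fourfold $Y$, a smooth projective curve $B$ and a morphism $g:Y\to B$ with connected fibres such that:
\begin{enumerate}[\rm (i)]
\item $g$ is not smooth: its critical locus is a nonempty disjoint union of elliptic curves, near each point of which $g$ has the form $(a,u,v,z)\mapsto u^5+v^2+z^3$;
\item $g$ is a homotopy fibre bundle;
\item every fibre of $g$ is a normal variety with canonical singularities and is a topological manifold;
\item $g$ is homotopic to a $C^\infty$ fibre bundle which agrees with $g$ outside an arbitrarily small neighbourhood of the singular fibres.
\end{enumerate}}

\vspace{1mm}
Among morphisms to curves with normal fibres, four is the least dimension in which this can happen (Remark \ref{sharp}). On the other hand, our base $B$ has genus at least six and our fibres have infinite fundamental group. Thus we answer the four-dimensional question of \cite{CKSW} only when the base is allowed to be an arbitrary projective curve. We do not decide whether a fourfold example exists over $\PP^1$, and the theorem does not address Kotschick's conjecture on one-forms \cite{Kotschick}.

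Let us describe the construction. As in \cite{CKSW}, the critical points are hidden by an automorphism of order six which acts on an elliptic curve $A$ by a translation. We enlarge this cyclic group to a group $G\cong\mathfrak A_4\times\mathfrak S_3$ of affine automorphisms of $A$, in which the translations of order two commute with a rotation of order two and those of order three commute with a rotation of order three. The fourfold $Y$ is a resolution of $(A\times Z)/G$, where $Z\to B$ is a family of $G$-covers of a fixed surface $W$. Two of the branch curves have translations as monodromy, and the singular fibres arise when these two become tangent. Each of them is crossed by another branch curve whose monodromy is a commuting rotation, and these crossings force every fibre to have the fundamental group of $W$. We exclude all other degenerations by taking for $W$ a surface with two smooth fibrations, obtained by the method of Kodaira \cite{Kodaira} and Parshin \cite{Parshin}.

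Section 2 contains what we need about branched covers, resolutions and the local model of \cite{CKSW}. In Section 3 we construct $g$ and determine its critical points. In Section 4 we first compute the fundamental groups of the fibres and then derive the topological assertions of the theorem.

\paragraph*{Notations and conventions:} Varieties are defined over $\CC$ and topological statements refer to the analytic topology. For a space $Y$ over $B$, the parts lying over a point $b$ and over a subset $U$ are denoted by $Y_b$ and $Y_U$. We write $\mu_m$ for the group of $m$-th roots of unity and set $\omega:=e^{2\pi i/3}$. The unit disc and the punctured unit disc are $\DD$ and $\DD^*$.

\section{Preliminaries}

The three constructions reviewed here are known. We give proofs in order to have them in the exact form needed later.

\subsection{Covers branched along sections}

The first is a version of the construction of Kodaira and Parshin \cite{Kodaira,Parshin}.

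\begin{lem}\label{cover}
Let $C$ be a smooth projective curve of genus at least three and let $s_1,\dots,s_r:C\to C$ be morphisms with pairwise disjoint graphs. Let $H$ be a finite group with trivial centre which is generated by two elements, and let $h_1,\dots,h_r\in H$ be elements of orders $m_1,\dots,m_r$ whose product is a commutator. Then there exist a connected finite \'etale cover $\beta:B\to C$ and a smooth projective surface $T$ with an action of $H$ such that $T/H=C\times B$ and:
\begin{enumerate}[\rm (a)]
\item the action is free over the complement of the graphs of the maps $s_i\circ\beta$;
\item the stabiliser of a point over the graph of $s_i\circ\beta$ is conjugate to $\langle h_i\rangle$. Near such a point, $T$ is obtained by extracting an $m_i$-th root of a local equation of the graph, and the stabiliser acts on this root as $\mu_{m_i}$.
\end{enumerate}
These properties persist under further finite \'etale base change.
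\end{lem}

\begin{proof}
The complement of the graphs in $C\times C$ is a locally trivial fibration over the second factor, whose fibre is $C$ with $r$ punctures. Since $\pi_2(C)=0$, the fundamental groups $\Gamma$ of the fibre and $\Pi$ of the total space fit into an exact sequence
\[
1\longrightarrow\Gamma\longrightarrow\Pi\longrightarrow\pi_1(C)\longrightarrow1.
\]
The group $\Gamma$ has generators $a_j,b_j,c_i$, where the $c_i$ are loops around the punctures, subject to the relation $\prod_j[a_j,b_j]\,c_1\cdots c_r=1$. Define a surjection $\varphi:\Gamma\to H$ by sending $c_i$ to $h_i$, the elements $a_1,a_2$ to generators of $H$, the elements $a_3,b_3$ to a pair with commutator $(h_1\cdots h_r)^{-1}$, and the remaining generators to $1$.

The group $\Pi$ acts on the finite set of conjugacy classes of surjections $\Gamma\to H$. The stabiliser $\Pi'$ of the class of $\varphi$ has finite index and contains $\Gamma$, so it corresponds to a finite \'etale cover $\beta:B\to C$. Because $H$ has trivial centre, for each $\delta\in\Pi'$ there is a unique $\Phi(\delta)\in H$ with
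\[
\varphi(\delta x\delta^{-1})=\Phi(\delta)\varphi(x)\Phi(\delta)^{-1}\qquad(x\in\Gamma).
\]
By uniqueness, $\Phi:\Pi'\to H$ is a homomorphism extending $\varphi$. By the Riemann existence theorem it defines an \'etale $H$-cover of the complement of the graphs in $C\times B$. Let $T$ be the normalisation of $C\times B$ in this cover. As the branch divisor is smooth, the local fundamental group of its complement is generated by a meridian. This gives (b), and in particular $T$ is smooth.
\end{proof}

\subsection{Resolutions of fibrewise quotients}

By \cite[Theorem 3.36]{KollarRes}, every variety $X$ has a projective resolution of singularities $\calR(X)\to X$ which is an isomorphism over the smooth locus and whose formation commutes with smooth morphisms.

\begin{lem}\label{res}
Let a finite group $G$ act on a smooth quasi-projective scheme $M$, and let $M\to B$ be a smooth $G$-invariant morphism to a smooth curve. Then $\calR(M/G)\to B$ is smooth.
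\end{lem}

\begin{proof}
Let $m\in M$ have stabiliser $S$, and let $V$ be the tangent space at $m$ of the fibre through $m$. An $S$-equivariant splitting of the surjection $\mathfrak m_m\to V^\vee$ gives an equivariant $B$-morphism $M'\to V\times B$ which is \'etale at $m$, where $M'$ is an $S$-invariant affine neighbourhood of $m$. Taking invariants in the completed local rings, we see that both maps
\[
M/G\longleftarrow M'/S\longrightarrow (V/S)\times B
\]
are \'etale at the image of $m$. Hence $\calR(M/G)$ is \'etale locally isomorphic over $B$ to $\calR((V/S)\times B)=\calR(V/S)\times B$.
\end{proof}

\subsection{The local model}\label{seclocal}

Set $f:=u^5+v^2+z^3$. Choose a small closed ball $\BB\subset\CC^3$ and a much smaller open disc $\Delta\subset\CC$, both centred at the origin, and regard $M:=\BB\cap f^{-1}(\Delta)$ as a space over $\Delta$. By \cite{Milnor}, the space $M$ is contractible, $M_0$ is the cone over the link $\partial M_0$, and $\partial M\to\Delta$ is a proper submersion. The link is the Poincar\'e homology sphere. For $t\neq0$ the Milnor fibre $M_t$ is homotopy equivalent to the join $\mu_5*\mu_2*\mu_3$, compatibly with the action of $\mu_5\times\mu_2\times\mu_3$ on homology (\cite{Pham}, \cite[\S9]{Milnor}). In particular it is a wedge of $2$-spheres up to homotopy.

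\begin{defn}\label{defN}
Let $A$ be an elliptic curve and $e\in A$ a point of order six. Let $\gamma$ act on $A\times M$ by
\[
\gamma(a,u,v,z)=(a+e,\,u,\,-v,\,\omega z).
\]
We call $N:=(A\times M)/\langle\gamma\rangle\to\Delta$ a \textit{local model} and set $F:=A/\langle e\rangle$.
\end{defn}

The action is free, so $N$ is a manifold with boundary, and the critical locus of $N\to\Delta$ is a copy of $F$. Moreover $N$ and all the $N_t$ are locally trivial bundles over $F$. The next lemma is a case of the quotient construction of \cite[\S2]{CKSW}.

\begin{lem}\label{local}
The maps $N_0\hookrightarrow N\to F$ are homotopy equivalences. For every $t\in\Delta$ the inclusion $N_t\hookrightarrow N$ induces isomorphisms on the fundamental group and on homology with any constant coefficients.
\end{lem}

\begin{proof}
The first assertion holds because $M_0$ and $M$ are contractible. Let $t\neq0$. As $M_t$ is simply connected, $\pi_1(N_t)\to\pi_1(F)$ is an isomorphism. The only nonzero reduced homology group of $M_t$ is
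\[
L:=H_2(M_t;\ZZ)=\widetilde H_0(\mu_5)\otimes\widetilde H_0(\mu_2)\otimes\widetilde H_0(\mu_3).
\]
Here $\gamma$ acts as $1\otimes(-1)\otimes\theta$ with $\theta^2+\theta+1=0$. It follows that $\gamma-1=\gamma^2$ on $L$, so $\gamma-1$ is invertible. The abelian group $\pi_1(F)$ acts on $L$ through a surjection onto $\langle\gamma\rangle$, and each of its elements induces the identity on $H_*(\pi_1(F);L)=H_*(F;L)$. On this group $\gamma-1$ is therefore both zero and invertible, whence $H_*(F;L)=0$. By the Serre spectral sequence $N_t\to F$ is an isomorphism on integral homology, and the claim follows from the universal coefficient theorem.
\end{proof}

\section{Construction of the fourfold}

From now on $A$ is the elliptic curve $\CC/\ZZ[\omega]$.

\subsection{A group of affine automorphisms}

Consider the automorphisms of the variety $A$ given by
\[
\rho(a)=\omega a,\qquad \iota(a)=-a,\qquad \tau_2(a)=a+\frac12,\qquad \tau_3(a)=a+\frac1{1-\omega}.
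\]
They have orders $3,2,2,3$ respectively. Since $\rho$ permutes cyclically the three points of order two, we have
\[
G_1:=\langle\rho,\tau_2\rangle=A[2]\rtimes\mu_3\cong\mathfrak A_4,\qquad
G_2:=\langle\iota,\tau_3\rangle\cong\mathfrak S_3.
\]
Both groups have trivial centre, $\tau_2$ is a commutator in $G_1$ and $\tau_3$ is a commutator in $G_2$. Furthermore $\iota$ fixes $A[2]$ pointwise and $\rho$ fixes the point $1/(1-\omega)$. Thus $G_1$ and $G_2$ commute, and $G:=G_1\times G_2$ acts on $A$.

We call an element of $G$ a \textit{rotation} if its linear part is different from $1$. Any lift of a rotation to $\CC$ has a fixed point.

\subsection{A family of surfaces}

Let $E'\to E$ be an isogeny of degree five between elliptic curves, let $C_0\to E$ be a double cover branched at two points, and put $C:=C_0\times_EE'$. This is a smooth connected curve of genus six. Let $\sigma$ be the covering involution of $C\to E'$, which has ten fixed points, and let $\epsilon$ generate the covering group of $C\to C_0$. We consider the six automorphisms
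\begin{equation}\label{sections}
s_0=\id,\quad s_1=\epsilon,\quad s_2=\epsilon^2,\qquad
s_0'=\sigma,\quad s_1'=\epsilon^3,\quad s_2'=\epsilon^4.
\end{equation}
Since $\epsilon$ induces on $E'$ a translation of order five, their graphs are pairwise disjoint, except that those of $s_0$ and $s_0'$ meet at the fixed points of $\sigma$.

We apply Lemma \ref{cover} three times. First we take the single section $\id$, the dihedral group of order ten and an element of order five. We obtain a smooth projective surface $W$ with a finite surjective morphism
\[
(p,q):W\longrightarrow C\times C
\]
which is \'etale outside the diagonal. Suppose that $p(w)=q(w)$, and let $x,y$ be the pullbacks under $p,q$ of a local coordinate centred at this point of $C$. Then $W$ has local coordinates $(u,y)$ centred at $w$ such that
\begin{equation}\label{eqW}
x=y+u^5.
\end{equation}
In particular both $p$ and $q$ are smooth.

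Next we use the group $G_1$, the sections $s_0,s_1,s_2$ and the elements $\tau_2,\rho,\rho^{-1}$. Lastly we use the group $G_2$, the sections $s_0',s_1',s_2'$ and the elements $\tau_3,\iota,\iota$. After passing to a common connected \'etale cover $\beta:B\to C$, these two applications give a $G_1$-cover $T_1\to C\times B$ and a $G_2$-cover $T_2\to C\times B$.

\begin{defn}
Let $Z_1$ and $Z_2$ be the pullbacks of $T_1$ and $T_2$ under $p\times\id$ and $q\times\id$ respectively, and set
\[
Z:=Z_1\times_{W\times B}Z_2.
\]
The group $G$ acts on $Z$ with quotient $W\times B$. The branch locus $D$ is the union of the six divisors
\[
P_i:=\{(w,b)\mid p(w)=s_i\beta(b)\},\qquad
Q_i:=\{(w,b)\mid q(w)=s_i'\beta(b)\}\qquad(i=0,1,2).
\]
A point $(w,b)$ is \textit{special} if $p(w)=q(w)=\beta(b)$ and this point of $C$ is fixed by $\sigma$.
\end{defn}

The special points form a finite nonempty subset of $P_0\cap Q_0$. The $P_i$ are pairwise disjoint, and so are the $Q_i$. All six are smooth over $B$, because $p$ and $q$ are smooth.

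\begin{lem}\label{lemZ}
The projective scheme $Z$ is smooth of dimension three, and the following hold.
\begin{enumerate}[\rm (a)]
\item At a point $(w,b)$ which is not special, the curve $D_b\subset W$ has at worst normal crossings, and $Z\to B$ is smooth at all points over $(w,b)$.
\item At a point of $Z$ over a special point there are local coordinates $(u,v,z)$ in which $Z\to B$ is given by $u^5+v^2+z^3$. The stabiliser of this point is generated by an element which acts as $(u,v,z)\mapsto(u,-v,\omega z)$ and which is a translation of order six of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $(w,b)\in P_i\cap Q_j$ and $p(w)=q(w)$. Then $s_i\beta(b)=s_j'\beta(b)$, so by the choice (\ref{sections}) we have $i=j=0$ and the point is special. Hence at a nonspecial point of $P_i\cap Q_j$ the map $(p,q)$ is \'etale, and local equations of $P_i$ and $Q_j$ together with a coordinate $t$ on $B$ form a coordinate system on $W\times B$. At a point lying on just one of the six divisors, its equation and $t$ are again part of a coordinate system. In both cases $Z$ is locally obtained by extracting roots of coordinates other than $t$, while outside $D$ it is \'etale over $W\times B$. This proves (a).

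Now let $(w,b)$ be special. Choose a local coordinate on $C$ at $\beta(b)$ on which $\sigma$ acts by $-1$, and let $x,y,t$ be its pullbacks under $p,q,\beta$. The divisors $P_0$ and $Q_0$ have equations $x-t$ and $y+t$. Therefore $Z$ is locally defined by $v^2=x-t$ and $z^3=y+t$. In view of (\ref{eqW}), these equations are equivalent to
\[
2t=u^5-v^2+z^3,\qquad y=z^3-t.
\]
Thus $Z$ is smooth with coordinates $(u,v,z)$, and rescaling them gives the stated form of $t$. The stabiliser is the product of a conjugate of $\langle\tau_2\rangle$, acting on $v$ as $\mu_2$, and of $\langle\tau_3\rangle$, acting on $z$ as $\mu_3$. It is a cyclic group of order six consisting of translations, which proves (b).
\end{proof}

\subsection{Resolution of singularities}

\begin{defn}
Let $G$ act diagonally on $A\times Z$ and set
\[
X:=(A\times Z)/G,\qquad Y:=\calR(X).
\]
We denote the induced morphism by $(\pi,g):Y\to W\times B$.
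\end{defn}

\begin{prop}\label{propY}
The scheme $Y$ is a smooth connected projective fourfold, and $(\pi,g)$ has connected fibres. Over the complement of $D$ it is the bundle with fibre $A$ associated to the $G$-cover $Z$. The critical locus of $g$ consists of the fibres over the special points. Each of these is an elliptic curve, and has a neighbourhood which is a local model in the sense of Definition \ref{defN}. Every $Y_b$ is an irreducible normal threefold with canonical singularities.
\end{prop}

\begin{proof}
The fibres of $X\to W\times B$ are quotients of $A$. Those of $Y\to X$ are connected because $X$ is normal. Hence $(\pi,g)$ has connected fibres, and $Y$ and the $Y_b$ are connected.

The action of $G$ on $A\times Z$ is free over the complement of $D$ and, by Lemma \ref{lemZ}(b), over a neighbourhood of each special point. There $X$ is smooth and $Y=X$, which gives the two local descriptions. Away from the special points $g$ is smooth by Lemmas \ref{lemZ}(a) and \ref{res}. Finally, at each of its singular points $Y_b$ is the product of a disc with the Du Val singularity $E_8$. It is therefore normal with canonical singularities, and being connected it is irreducible.
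\end{proof}

\section{Topology of the fibres}

\subsection{Computing $\pi_1(Y_b)$}

For this subsection we fix any point $b\in B$. Put $W^\circ:=W\setminus D_b$, let $Y_b^\circ\subset Y_b$ be the preimage of $W^\circ$, and let $Y_b^{\reg}$ be the smooth locus of $Y_b$. The next lemma adapts the classical observation that elements with fixed points disappear from the fundamental group of a quotient (\textit{cf.} \cite{Armstrong}).

\begin{lem}\label{disc}
Let $j:\DD\to W$ be a holomorphic map such that $j(\DD^*)\subset W^\circ$ and $(j(0),b)$ is not special. Assume that the monodromy $h\in G$ of $Z_b\to W$ along $j|_{\DD^*}$ is a rotation. Then the homomorphism
\[
\pi_1(\DD^*\times_{W^\circ}Y_b^\circ)\longrightarrow\pi_1(Y_b^{\reg})
\]
is trivial.
\end{lem}

\begin{proof}
Write $\DD^*=\HH/\ZZ$, where $\HH$ is the upper half plane. The universal cover of $\DD^*\times_{W^\circ}Y_b^\circ$ is $\CC\times\HH$. Its covering group is generated by the transformations
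\begin{equation}\label{deck}
(a,\zeta)\longmapsto(\tilde h(a),\zeta+1),
\end{equation}
where $\tilde h$ runs over all lifts of $h$ to $\CC$; indeed every lattice translation is a quotient of two of these. It suffices to show that each of them becomes trivial.

Let $\tilde a$ be the fixed point of $\tilde h$ and $a$ its image in $A$. The set $\{\tilde a\}\times\HH$ descends to a holomorphic lift $k:\DD^*\to Y_b^\circ$ of $j$, and the image under $k$ of a circle represents the conjugacy class of (\ref{deck}). We claim that $k$ extends over the origin.

Let $S^\circ\subset Y_b^\circ$ be the image of the part of $\{a\}\times Z_b$ lying over $W^\circ$, and let $S$ be its closure in $Y_b$. Then $S$ is algebraic, proper over $W$ and finite over $W^\circ$, and it contains the image of $k$. The closure of the graph of $k$ is therefore a one-dimensional irreducible component of the analytic space $\DD\times_WS$. This component is finite and bimeromorphic over $\DD$, hence isomorphic to $\DD$, and the claim follows. As $(j(0),b)$ is not special, the extension takes values in $Y_b^{\reg}$. It contracts the required loop.
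\end{proof}

\begin{prop}\label{pi1}
The morphism $\pi$ induces isomorphisms
\[
\pi_1(Y_b^{\reg})\cong\pi_1(Y_b)\cong\pi_1(W).
\]
\end{prop}

\begin{proof}
Since $Y_b$ is normal and irreducible, both maps
\[
\pi_1(Y_b^\circ)\longrightarrow\pi_1(Y_b^{\reg})\longrightarrow\pi_1(Y_b)
\]
are surjective. It is thus enough to prove that $\pi_1(Y_b^{\reg})\to\pi_1(W)$ is bijective. The bundle $Y_b^\circ\to W^\circ$ gives an exact sequence
\[
\pi_1(A)\longrightarrow\pi_1(Y_b^\circ)\longrightarrow\pi_1(W^\circ)\longrightarrow1.
\]
A small disc transverse to $Q_{1,b}$ at a general point has monodromy conjugate to $\iota$. By Lemma \ref{disc}, the image of $\pi_1(A)$ in $\pi_1(Y_b^{\reg})$ is trivial. We obtain a surjection
\[
\psi:\pi_1(W^\circ)\longrightarrow\pi_1(Y_b^{\reg})
\]
whose composition with $\pi_*$ is the natural surjection $\pi_1(W^\circ)\to\pi_1(W)$. The kernel of the latter is normally generated by one meridian of each irreducible component of $D_b$. It remains to show that $\psi$ kills these meridians.

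For the components of $P_{1,b},P_{2,b},Q_{1,b},Q_{2,b}$ the monodromy is a rotation, so Lemma \ref{disc} applies to a transverse disc.

Let $\Lambda$ be a component of $P_{0,b}$. It lies in a fibre of $p$ and $(p,q)$ is finite, so $q$ maps $\Lambda$ onto $C$. Hence $\Lambda$ meets $Q_{1,b}$. An intersection point is not special because $Q_1\cap Q_0=\emptyset$. By Lemma \ref{lemZ}(a), near this point $D_b$ is the union of two coordinate axes. Let $m$ and $m'$ be the local meridians of $\Lambda$ and $Q_{1,b}$. The boundary of a diagonal disc represents $mm'$, whose monodromy is the product of a translation and a conjugate of $\iota$. This is a rotation, so $\psi(mm')=1$ by Lemma \ref{disc}. We already know that $\psi(m')=1$, and therefore $\psi(m)=1$.

In the same way every component of $Q_{0,b}$ meets $P_{1,b}$ transversally at a nonspecial point. There the monodromy of the diagonal disc is the product of a translation and a rotation of order three, and the same argument applies.
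\end{proof}

\subsection{The homotopy type of the fibres}\label{sechom}

Fix a critical value of $g$ and identify a small neighbourhood of it with a disc $\Delta$ centred at $0$. By Proposition \ref{propY} we can write
\begin{equation}\label{decomp}
Y_\Delta=N\cup N',\qquad N\cap N'=\partial N,
\end{equation}
where $N$ is now a finite disjoint union of local models and $N'$ is the closure of its complement. The restrictions of $g$ to $N'$ and to $\partial N$ are proper submersions. Ehresmann's theorem provides a trivialisation
\begin{equation}\label{triv}
(N',\partial N)\cong(N_0',\partial N_0)\times\Delta.
\end{equation}
Each component of $N$ deformation retracts onto its critical curve, which $\pi$ contracts to a point. Consequently $\pi$ is null-homotopic on each component of $N$.

\begin{prop}\label{homotopy}
For every $t\in\Delta$ the inclusion $Y_t\hookrightarrow Y_\Delta$ is a homotopy equivalence.
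\end{prop}

\begin{proof}
For $t=0$ the inclusion is a homotopy equivalence on both pieces of (\ref{decomp}) and on their intersection, by Lemma \ref{local} and (\ref{triv}). It is therefore a homotopy equivalence. Proposition \ref{pi1} for $Y_0$ then shows that $\pi$ induces an isomorphism $\pi_1(Y_\Delta)\cong\pi_1(W)$. Applying that proposition to $Y_t$, we find that $\pi_1(Y_t)\to\pi_1(Y_\Delta)$ is an isomorphism for all $t$.

Let $\mathcal L$ be any local system of abelian groups on $Y_\Delta$. It is pulled back from $W$, so it is constant on each component of $N$. By Lemma \ref{local}, the map
\[
H_*(N_t;\mathcal L)\longrightarrow H_*(N;\mathcal L)
\]
is an isomorphism. The corresponding maps for $N'$ and $\partial N$ are isomorphisms by (\ref{triv}). The Mayer--Vietoris sequences give $H_*(Y_t;\mathcal L)\cong H_*(Y_\Delta;\mathcal L)$. Taking $\mathcal L=\ZZ[\pi_1(W)]$, we see that the induced map of universal covers is a homology isomorphism. Both spaces have the homotopy type of CW complexes, so Whitehead's theorem concludes the proof.
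\end{proof}

\subsection{Removing the critical points}

In \cite[\S3]{CKSW} it is shown that a homology fibre bundle over a curve, with smooth total space of dimension at least four and simply connected fibres, is homotopic to a submersion. Our fibres are not simply connected, so we first enclose the critical locus in simply connected pieces and then follow that argument relative to their boundary.

Let $I=[0,1]$. We use two standard results about a compact simply connected smooth manifold $V$ of dimension at least five, possibly with boundary. The relative $h$-cobordism theorem \cite[Essay I, \S1]{KS} says that a product structure along the boundary of an $h$-cobordism on $V$ extends to a product structure on the whole cobordism. The pseudo-isotopy theorem (\cite{Cerf}, and \cite{HW} for manifolds with boundary) says that the space of smooth functions $V\times I\to I$ which have no critical points and agree with the projection near the boundary is connected.

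\begin{prop}\label{smoothing}
Let $\Omega\subset\Delta$ be a closed square with $0$ in its interior. There is a proper $C^\infty$ submersion $g':Y_\Delta\to\Delta$ which agrees with $g$ outside $Y_\Omega$ and is homotopic to $g$ relative to the complement of $Y_\Omega$.
\end{prop}

\begin{proof}
Each component of $\partial N_0$ is a bundle with connected fibre over the corresponding elliptic curve $F$. In each of these $5$-manifolds choose two disjoint embedded loops whose images generate $\pi_1(F)$. By the cone structure of $M_0$, the inclusion $N_0'\subset Y_0^{\reg}$ is a homotopy equivalence. Proposition \ref{pi1} thus gives $\pi_1(N_0')\cong\pi_1(W)$. As $\pi$ is null-homotopic on the components of $N$, all the chosen loops are null-homotopic in $N_0'$. This manifold has real dimension six, so by general position they bound pairwise disjoint properly embedded discs in it.

Let $K\subset N_0'$ be a smooth regular neighbourhood of the union of $\partial N_0$ and these discs. Using (\ref{triv}), form
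\[
N_\Omega\cup(K\times\Omega)\subset Y_\Omega,
\]
and let $R$ be one of its components. Up to homotopy, $R$ and its fibres $R_t$ are obtained from a local model and its fibres by attaching two $2$-cells along generators of $\pi_1(F)$. By Lemma \ref{local}, they are all simply connected and $R_t\hookrightarrow R$ is a homology isomorphism. It is hence a homotopy equivalence. Moreover $R\to\Omega$ is trivialised near the boundaries of its fibres.

Identify $\Omega$ with $I\times I$ and let $V$ be the fibre of $R$ over a corner, a compact simply connected $6$-manifold with boundary. The given trivialisation extends over a neighbourhood of the left, bottom and right sides of the square, because $g$ is a submersion there. Then $R$ is an $h$-cobordism from the part $V\times I$ over the bottom side to the part over the top side, with a product structure along its boundary. By the relative $h$-cobordism theorem, the trivialisation extends to a diffeomorphism
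\[
\Psi:V\times I\times I\longrightarrow R.
\]
Since $g$ is also a submersion near the top side, uniqueness of collars allows us to assume that
\[
g\Psi(x,r,s)=(k(x,r),s)\qquad\text{for $s$ close to $1$}.
\]
Here $k:V\times I\to I$ has no critical points and agrees with the projection near the boundary. By the pseudo-isotopy theorem there is a smooth path $(k_s)_{s\in I}$ of such functions, equal to the projection for $s$ near $0$ and to $k$ for $s$ near $1$. Define $g'$ on $R$ by
\[
g'\Psi(x,r,s):=(k_s(x,r),s).
\]
This is a submersion which agrees with $g$ near $\partial R$. We do this on every component $R$ and set $g':=g$ elsewhere. All critical points of $g$ lie in these components, so $g'$ is a proper submersion. As $\Omega$ is convex, the straight line homotopy joins $g$ to $g'$.
\end{proof}

We can now put these results together.

\begin{thm}\label{main}
The morphism $g:Y\to B$ has properties {\rm(i)--(iv)} of the Main Theorem. In particular, there is a homotopy fibre bundle from a smooth projective fourfold to a smooth projective curve which is not a smooth morphism.
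\end{thm}

\begin{proof}
Property (i) and the first part of (iii) follow from Proposition \ref{propY}, since special points exist. Near a singular point, $Y_b$ is homeomorphic to the product of $\RR^2$ with the open cone over the Poincar\'e homology sphere. By the theorem of Cannon and Edwards \cite{Cannon}, the double suspension of a homology sphere is a sphere, so this product is a topological manifold. This completes (iii).

Property (ii) holds near the critical values by Proposition \ref{homotopy} and elsewhere by Ehresmann's theorem. For (iv), apply Proposition \ref{smoothing} at each of the finitely many critical values, with $\Omega$ as small as desired. The result is a proper submersion, hence a $C^\infty$ fibre bundle.
\end{proof}

\begin{cor}
The homotopy class of $g$ contains a $C^\infty$ fibre bundle but no holomorphic submersion.
\end{cor}

\begin{proof}
It suffices to show that a holomorphic map $h:Y\to B$ homotopic to $g$ equals $g$. The two maps agree on $H^1(B;\CC)$, and hence on holomorphic one-forms. Their compositions with an Abel--Jacobi embedding of $B$ therefore differ by a translation of the Jacobian which preserves $B$. The induced automorphism of $B$ acts trivially on cohomology. Since $B$ has genus at least two, it is the identity.
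\end{proof}

\begin{rem}\label{sharp}
Let $Y$ be a complex manifold of dimension $n\leq3$ and $g:Y\to B$ a proper morphism to a smooth curve with normal fibres of dimension $n-1$. Then the critical points of $g$ are isolated. By \cite{Milnor}, the Euler characteristic of a nearby fibre differs from that of a singular fibre by $(-1)^{n-1}$ times the sum of the Milnor numbers, which is positive. Thus $g$ can be a homotopy fibre bundle only if it is smooth, and the dimension in Theorem \ref{main} is the least possible for morphisms with normal fibres.
\end{rem}

\end{document}
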